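\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Pol}{\mathcal P}
\newcommand{\Har}{\mathcal H}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Serendipity bricks with warped faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The twenty-node brick loses an order of accuracy on general hexahedral meshes,
and the known conforming remedies require planar faces. We construct a
conforming element with the same twenty nodes which converges with optimal
order for scalar elliptic equations on meshes with warped faces. The stiffness
matrix is symmetric positive definite and has the usual sparsity. Each bilinear
face is replaced by the quadric through its four edges whose equation is
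annihilated by the differential operator. We show that this choice is forced,
and that in every degree $r\ge3$ no conforming element with the serendipity
degrees of freedom is of optimal order on such meshes.
\end{abstract}

\maketitle

\section{Introduction}

The twenty-node brick is a standard second order element for three-dimensional
problems. Its unknowns are the values at the vertices and at the midpoints of
the edges, so that on a large structured mesh it has half as many unknowns as
the triquadratic element. The saving has a price. When the shape functions are
carried to a general hexahedron by a trilinear map they no longer include the
quadratic polynomials, and the error in the energy norm is of order $h$ rather
than $h^2$. This was observed computationally in \cite{LB} and explained by
Arnold, Boffi, and Falk \cite{ABF} in two dimensions, and by Arnold, Boffi, and
Bonizzoni \cite{ABB} in general. The serendipity elements of higher degree $r$
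suffer in the same way. These have $r-1$ degrees of freedom inside each edge and
$\binom{r-2}2$ inside each face \cite{AA}.

It is natural to ask whether the accuracy can be restored by a better choice of
shape functions, without adding unknowns. In two dimensions it can
\cite{KOF,RGB,ATW}. In three dimensions it can when all the faces are planar,
either by the direct serendipity elements of Arbogast and Wang \cite{AW} or by
serendipity virtual elements \cite{BBMR}. However, the four vertices of a face
of an unstructured hexahedral mesh are seldom coplanar. For such warped faces
there is a recent virtual element of lowest order, with eight nodes
\cite{CDLPR}. There are also twenty-node Petrov--Galerkin elements
\cite{ORY,XSZ}, which reproduce quadratic solutions by combining nonconforming
trial functions with conforming test functions. They lead to nonsymmetric
matrices, and we know of no proof of their convergence. To our knowledge, the
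question has remained open for conforming elements.

At first sight the answer seems to be no. The quadratic polynomials form a space
of dimension ten, and a face carries only eight nodes. If the face is warped,
the quadratics vanishing at these nodes form a two-dimensional space, and no
surface lies in the zero set of all of them. Thus, whatever surface is chosen to
separate two neighboring elements, the trace of a quadratic on it is not
determined by the shared unknowns. But a Galerkin method only has to approximate
solutions of the differential equation, and the right-hand side of the equation
is known. This supplies a ninth piece of information. What is left is a single
quadratic, and we may take its zero set as the surface between the two elements.
The vertices, the edges, and the domain are not changed.

In this paper we carry out this construction for the problem
\begin{equation}\label{pde}
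Lu:=-\dv(A\nabla u)=f\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
where $\Omega\subset\R^3$ is a bounded Lipschitz polyhedron and
$A\in W^{1,\infty}(\Omega)$ is symmetric and uniformly positive definite. We
prove error estimates of order $h^2$ in $H^1$ and $h^3$ in $L^2$. The warping
need not be small, nor tend to zero with $h$: for the Laplacian it is enough
that the faces be folded by less than a right angle. We then prove that no other
surface will serve, and that for $r\ge3$ no surface will serve at all. Hence,
for the Laplacian, conforming serendipity bricks of optimal order on warped
meshes exist exactly in degrees $r\le2$. The construction is for scalar
equations, and we make no claim about systems such as elasticity.

Several of the ingredients are familiar. Adapting the trial space to the
operator goes back to Trefftz, and bubble functions determined by the data are
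used in \cite{BR}. Rational bilinear patches are standard in geometric design
\cite{Farin}, and the splitting of a shape function into a polynomial projection
and a remainder is the one used for virtual elements \cite{BBMR}. The new
ingredient is to let the operator choose the faces.

\section{Faces and shape functions}

\subsection{Patches spanning a quadrilateral}
Let $x_1,\dots,x_4\in\R^3$ be the vertices of a quadrilateral, in cyclic order
and with indices taken modulo $4$. Define the affine functions
\[
d_i(x)=\det(x_{i+1}-x,\ x_{i+2}-x,\ x_{i+3}-x),\qquad \mu_i=(-1)^{i+1}d_i,
\]
and set $\nu_i=-\nabla d_i$ and $\tau=\mu_1(x_1)$. The vector $\nu_i$ is normal
to the triangle formed by the three vertices other than $x_i$. By Cramer's rule,
\begin{equation}\label{cramer}
\sum_i\mu_i(x)=\tau,\qquad \sum_i\mu_i(x)\,x_i=\tau x,\qquad x\in\R^3 .
\end{equation}
The quadrilateral is planar if $\tau=0$. Otherwise we call it \emph{warped}, and
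then the $\mu_i/\tau$ are the barycentric coordinates of the tetrahedron $T$
with vertices $x_i$. We work with the $\mu_i$ because they do not degenerate as
the quadrilateral flattens.

On the unit square let $N_1=(1-s)(1-t)$, $N_2=s(1-t)$, $N_3=st$, and
$N_4=(1-s)t$. Given $\kappa>0$, put $w_1=w_3=\sqrt\kappa$, $w_2=w_4=1$, and
\[
w=\sum_iw_iN_i,\qquad \lambda_i=\frac{w_iN_i}{w},\qquad X=\sum_i\lambda_ix_i .
\]
Since $N_1N_3=N_2N_4$, the map $(s,t)\mapsto\lambda$ is a bijection of the
square onto the set of nonnegative vectors with
\begin{equation}\label{lam}
\textstyle\sum_i\lambda_i=1,\qquad \lambda_1\lambda_3=\kappa\lambda_2\lambda_4 .
\end{equation}
We denote the image of $X$ by $S_\kappa$. It is bounded by the four straight
edges. On the edge $x_ix_{i+1}$ the functions $\lambda_i$ and $\lambda_{i+1}$
are the barycentric coordinates, and the other two vanish. The patch $S_1$ is
the usual bilinear one. If $\tau\ne0$, then $S_\kappa$ is the set of zeros in
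$T$ of
\[
q_\kappa=\mu_1\mu_3-\kappa\mu_2\mu_4 .
\]

\begin{lem}[Cones over the patches]\label{cones}
Let $c$ be a point with $d_i(c)>0$ for all $i$, and let $C_\kappa$ be the set of
points $c+\theta(X(s,t)-c)$ with $0\le\theta,s,t\le1$. Each point of $C_\kappa$
other than $c$ has exactly one such representation, and
\begin{equation}\label{jac}
\det(X-c,X_s,X_t)=w^{-3}\sum_iN_i\,w_{i-1}w_iw_{i+1}\,d_{i+2}(c).
\end{equation}
If $\tau=0$, then $C_\kappa$ does not depend on $\kappa$. If $\tau\neq0$, then
$C_\kappa\setminus T$ does not depend on $\kappa$, and
$C_\kappa\cap T=\{\,y\in T: \tau q_\kappa(y)\ge0\,\}$. If instead $d_i(c)<0$ for
all $i$, the same holds with the last inequality reversed.
\end{lem}

\begin{proof}
The function $Y=w\,(X-c)$ is bilinear in $(s,t)$, and the left side of
\eqref{jac} equals $w^{-3}\det(Y,Y_s,Y_t)$. Neither $Y-sY_s$ nor $Y_s$ depends
on $s$, so this determinant is affine in $s$, and likewise in $t$. Evaluating it
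at the four corners gives \eqref{jac}.

Now let $y=c+\sum_i\alpha_i(x_i-c)$ with all $\alpha_i\ge0$. The points of
$C_\kappa$ and of $T$ are all of this form. The vectors $x_i-c$ span $\R^3$, so
by \eqref{cramer} the coefficient vectors representing $y$ form a line with
direction $m=(\mu_i(c))_i$. The signs of $m$ are $(+,-,+,-)$, and therefore the
nonnegative vectors on the line form a compact segment $\sigma$. As we traverse
$\sigma$ in the direction $m$, the function
$\varphi(\alpha)=\alpha_1\alpha_3-\kappa\alpha_2\alpha_4$ increases strictly,
from a nonpositive value to a nonnegative one. Hence it has exactly one zero
$\alpha^*$ on $\sigma$. In view of \eqref{lam}, $y$ belongs to $C_\kappa$ if and
only if $\sum_i\alpha_i^*\le1$, and then necessarily $\theta\lambda=\alpha^*$.
This proves the uniqueness.

The sum $\sum_i\alpha_i$ changes along the line at the rate $\sum_im_i=\tau$. If
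$\tau=0$ it is constant, so the condition does not involve $\kappa$. If
$\tau\ne0$, the sum equals $1$ only at $\alpha=\mu(y)/\tau$, and this vector
lies on $\sigma$ exactly when $y\in T$. For $y\notin T$, then,
$\sum_i\alpha_i-1$ has one sign on all of $\sigma$, and again $\kappa$ plays no
role. For $y\in T$, monotonicity shows that $\sum_i\alpha_i^*\le1$ if and only
if $\tau\varphi(\mu(y)/\tau)\ge0$, that is, $\tau q_\kappa(y)\ge0$. When all the
$d_i(c)$ are negative we argue with $-m$ in place of $m$.
\end{proof}

\subsection{Harmonic faces}
Consider a face-to-face mesh of $\Omega$ by trilinear hexahedra, whose faces on
$\partial\Omega$ are planar. We write $h_K$ and $h_F$ for the diameters of an
element $K$ and a face $F$, and $h=\max h_K$. The union of the one or two
elements containing $F$ is denoted by $\omega_F$.

\begin{defn}\label{adm}
The mesh is \emph{admissible} with constant $\rho>0$ if the following hold.
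\begin{enumerate}
\item At each vertex of each element $K$, the determinant of the three edge
vectors is at least $\rho h_K^3$ in absolute value. Moreover, there is a point
$c_K\in K$ such that $d_i(c_K)\ge\rho h_K^3$ for all $i$ and every face of $K$,
its vertices being numbered counterclockwise as seen from outside $K$.
\item For each face $F$, the functions $\nu_1\cdot A\nu_3$ and
$\nu_2\cdot A\nu_4$ on $\omega_F$ are either both at least $\rho h_F^4$ or both
at most $-\rho h_F^4$.
\end{enumerate}
\end{defn}

The first condition is shape regularity. It implies that the edges of $K$ have
length at least $\rho h_K$, so that neighboring elements have comparable
diameters. By \eqref{jac} with $\kappa=1$, it also implies that $K$ contains the
ball of radius $\rho h_K$ about $c_K$, and that rays from $c_K$ cross
$\partial K$ only outwards. Thus $K$ is the nonoverlapping union of the cones
from $c_K$ over its six faces. For a planar face the second condition follows
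from the first, after decreasing $\rho$. For $A=I$ it holds, for some $\rho$,
whenever cutting the face along either diagonal gives two triangles whose
normals make an angle bounded away from, and below, $90^\circ$. From now on the
mesh is admissible, and $C$ denotes constants depending only on $\rho$, $A$, and
$\Omega$.

For each face define
\[
L_Fv=\frac1{|\omega_F|}\int_{\omega_F}Lv,\qquad a_{ij}=L_F(\mu_i\mu_j).
\]
We have
$L(\mu_i\mu_j)=-2\nabla\mu_i\cdot A\nabla\mu_j-(\dv A)\cdot\nabla(\mu_i\mu_j)$.
On $\omega_F$ we have $|\nabla\mu_i|\le Ch_F^2$ and $|\mu_i|\le Ch_F^3$, so the
last term is $O(h_F^5)$. By the second condition, there is an $h_0>0$, depending
only on $\rho$ and $A$, such that for $h\le h_0$
\begin{equation}\label{aij}
a_{13}a_{24}>0,\qquad |a_{13}|,\,|a_{24}|\ge C^{-1}h_F^4,\qquad |a_{ij}|\le Ch_F^4 .
\end{equation}
We assume that $h\le h_0$. When $A$ is constant this is not needed for
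\eqref{aij}.

\begin{defn}
The \emph{harmonic face} $\tilde F$ is the patch $S_\kappa$ with
$\kappa=a_{13}/a_{24}$. The element $\tilde K$ is the union of the cones from
$c_K$ over the six harmonic faces belonging to $K$.
\end{defn}

This is the value of $\kappa$ for which $L_Fq_\kappa=0$, and it satisfies
$C^{-1}\le\kappa\le C$. Renumbering the vertices cyclically replaces $\kappa$ by
$1/\kappa$ and changes neither $\tilde F$ nor the functions $\lambda_i$ attached
to the vertices. The same is true of reversing their order, which leaves
$\kappa$ unchanged if $x_1$ is kept fixed. For example, if $A=I$ and the
vertices are
\begin{equation}\label{example}
(0,0,0),\quad(1,0,0),\quad(1+\gamma,1,\delta),\quad(\gamma,1,0),
\end{equation}
then $\nu_1\cdot\nu_3=1$ and $\nu_2\cdot\nu_4=1-\gamma\delta^2$, so
$\kappa=1/(1-\gamma\delta^2)$.

The elements $\tilde K$ again form a face-to-face mesh of $\Omega$. Indeed, by
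Lemma~\ref{cones} a planar face and the cones over it are unchanged. For a
warped face the union of the two cones over it does not depend on $\kappa$, and
the two cones meet exactly in $\tilde F$. Their lateral sides, which are the
triangles spanned by a point $c_K$ and an edge, do not depend on $\kappa$
either. The only effect of the construction is thus to move the interface
between two neighbors within the tetrahedron $T$ of their common face.

\subsection{Shape functions and degrees of freedom}
By Lemma~\ref{cones} the map $X$ is injective, so we may regard the $\lambda_i$
as functions on $\tilde F$. Put
\[
b_F=\frac{\lambda_1\lambda_3}{a_{13}}=\frac{\lambda_2\lambda_4}{a_{24}},\qquad
\psi_{ij}=\lambda_i\lambda_j-a_{ij}b_F .
\]
The bubble $b_F$ vanishes on the four edges, and $\psi_{13}=\psi_{24}=0$. Let
$V_F$ be the span of the eight functions $\psi_{ii}$ and $\psi_{i,i+1}$. On the
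edges these coincide with the products of barycentric coordinates. Therefore a
function in $V_F$ is quadratic on each edge and is determined by its values at
the vertices $x_i$ and the edge midpoints $m_i=(x_i+x_{i+1})/2$. The
corresponding interpolant is
\begin{equation}\label{interp}
I_Fv=\sum_iv(x_i)\,\psi_{ii}
+\sum_i\bigl[4v(m_i)-v(x_i)-v(x_{i+1})\bigr]\psi_{i,i+1}.
\end{equation}
The next identity is the reason for the choice of $\kappa$. We write $\Pol_2$
for the polynomials of degree at most $2$.

\begin{thm}[Traces of quadratics]\label{trace}
If $p\in\Pol_2$, then
\[
p=I_Fp+\tau^2\,(L_Fp)\,b_F\quad\text{on }\tilde F .
\]
\end{thm}

\begin{proof}
Let $P(x,y)$ be the symmetric function, affine in each argument, with
$P(x,x)=p(x)$, and let $p_{ij}=P(x_i,x_j)$. Then
$p=\sum_{i,j}p_{ij}\lambda_i\lambda_j$ on $\tilde F$. By \eqref{cramer} we also
have $\tau^2p=\sum_{i,j}p_{ij}\mu_i\mu_j$ on all of $\R^3$, whether or not
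$\tau=0$. Applying $L_F$ gives $\tau^2L_Fp=\sum_{i,j}p_{ij}a_{ij}$. Hence
\[
p-\tau^2(L_Fp)\,b_F=\sum_{i,j}p_{ij}\psi_{ij}\quad\text{on }\tilde F.
\]
The right side belongs to $V_F$, since $\psi_{13}=\psi_{24}=0$, and it agrees
with $p$ at the eight nodes.
\end{proof}

It remains to extend the face functions into the element. Let $g$ be a
continuous function on $\partial\tilde K$ such that $g\circ X$ is $C^1$ for each
face, and let $\|g\|_*$ be the largest of these six $C^1$ norms. Let
$\Pi g\in\Pol_2$ be the least squares fit to the values of $g$ at the twenty
nodes, and define
\[
(Rg)\bigl(c_K+\theta(y-c_K)\bigr)=\theta g(y),\qquad
y\in\partial\tilde K,\quad 0\le\theta\le1,
\]
\[
Eg=\Pi g+R\bigl(g-\Pi g|_{\partial\tilde K}\bigr).
\]
We fix a ball $B_K$ with center $c_K$ and radius $Ch_K$ which contains
$\tilde K$ and the six sets $\omega_F$.

\begin{lem}[Extension]\label{ext}
The operator $E$ is well defined and linear. It satisfies $Eg=g$ on
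$\partial\tilde K$, $E(p|_{\partial\tilde K})=p$ for $p\in\Pol_2$, and
\begin{equation}\label{extbound}
\|Eg\|_{L^\infty(\tilde K)}+h_K\|\nabla Eg\|_{L^\infty(\tilde K)}\le C\|g\|_* .
\end{equation}
\end{lem}

\begin{proof}
Suppose that $p\in\Pol_2$ is bounded by $M$ at the twenty nodes. Its derivative
along each edge is then bounded by $CM/h_K$. By the condition on the corner
determinants, $|\nabla p|\le CM/h_K$ at each vertex. Now $\nabla p$ is affine,
and a vertex together with its three neighbors forms a shape regular
tetrahedron. It follows that $|p|+h_K|\nabla p|\le CM$ on $B_K$. Consequently
the least squares fit is unique, reproduces $\Pol_2$, and satisfies
$|\Pi g|+h_K|\nabla\Pi g|\le C\|g\|_*$ on $B_K$. In particular
$\|\Pi g|_{\partial\tilde K}\|_*\le C\|g\|_*$.

On the cone over a face, differentiating the definition of $Rg$ gives
\[
\nabla Rg\cdot(X-c_K)=g\circ X,\qquad
\nabla Rg\cdot X_s=(g\circ X)_s,\qquad
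\nabla Rg\cdot X_t=(g\circ X)_t .
\]
The three vectors have length at most $Ch_K$, and by \eqref{jac} their
determinant is at least $C^{-1}h_K^3$. Thus $|Rg|+h_K|\nabla Rg|\le C\|g\|_*$.
The assertions of the lemma follow.
\end{proof}

\begin{defn}
The space of shape functions $V_K$ consists of the functions $Eg$, where $g$ is
continuous on $\partial\tilde K$ and belongs to $V_F$ on each face $\tilde F$.
The degrees of freedom are the values at the eight vertices and the twelve edge
midpoints.
\end{defn}

\begin{thm}[Unisolvence and continuity]
The twenty nodal values are unisolvent for $V_K$, and those on a face determine
the trace on that face.
\end{thm}

\begin{proof}
Given the nodal values, \eqref{interp} defines the only possible $g$ on each
face. Two faces sharing an edge both give the quadratic interpolant on that
edge. Therefore $g$ is continuous, and $Eg$ is the unique function in $V_K$ with
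the given values.
\end{proof}

The space $V_F$ is the same for both elements containing $F$. Hence the
assembled functions are continuous, with bounded piecewise gradients. Those
which vanish at the boundary nodes form a subspace $V_h$ of $H^1_0(\Omega)$.

\section{Convergence}

The bubble term in Theorem~\ref{trace} does not belong to $V_F$, but for a
solution of \eqref{pde} its coefficient is known. For $f\in L^2(\Omega)$ let
$f_F$ be the mean of $f$ over $\omega_F$. Define $G_hf$ on each element by
applying $E$ to the function which equals $\tau^2f_Fb_F$ on each face
$\tilde F$. Then $G_hf$ is continuous and vanishes at all the nodes. It belongs
to $H^1_0(\Omega)$, because $\tau=0$ on the boundary faces. With
$a(u,v)=\int_\Omega A\nabla u\cdot\nabla v$, the method is to find
$u_h\in G_hf+V_h$ such that
\begin{equation}\label{galerkin}
a(u_h,v)=\int_\Omega fv,\qquad v\in V_h .
\end{equation}
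The term $G_hf$ affects only the load vector. The stiffness matrix is symmetric
positive definite, is assembled element by element, and couples two nodes only
if they belong to a common hexahedron.

\begin{thm}[Error estimates]\label{main}
Let the mesh be admissible, with $h\le h_0$. If the solution of \eqref{pde}
belongs to $H^s(\Omega)$, $s=2$ or $3$, then
\[
\|u-u_h\|_{H^1(\Omega)}\le Ch^{s-1}\|u\|_{H^s(\Omega)} .
\]
If \eqref{pde} is $H^2$ regular, as it is when $\Omega$ is convex, then also
\[
\|u-u_h\|_{L^2(\Omega)}\le Ch^{s}\|u\|_{H^s(\Omega)} .
\]
\end{thm}

\begin{proof}
For $v\in H^2(\Omega)$ let $I_hv$ be the nodal interpolant, and put
\[
J_hv=I_hv+G_h(Lv).
\]
On $\tilde K$ this is the extension by $E$ of the face functions
$I_Fv+\tau^2(L_Fv)b_F$. Theorem~\ref{trace} and Lemma~\ref{ext} therefore give
$J_hp=p$ for every $p\in\Pol_2$.

Next we bound $J_h$ on $\tilde K$. By \eqref{aij} and the inequality
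$|\tau|\le Ch_F^3$, the functions $\psi_{ij}$ and $h_F^{-2}\tau^2b_F$ are
bounded in $C^1$ as functions of $(s,t)$, uniformly in the face. Thus
\eqref{extbound} yields
\begin{equation}\label{stab}
|J_hv|_{H^1(\tilde K)}\le
Ch_K^{1/2}\Bigl(\|v\|_{L^\infty(B_K)}+h_K^2\max_{F\subset K}|L_Fv|\Bigr).
\end{equation}
Here $v\in H^s(\Omega)$ has been extended to $H^s(\R^3)$ by a bounded extension
operator. We have
$|L_Fv|\le Ch_K^{-3/2}\bigl(|v|_{H^1(B_K)}+|v|_{H^2(B_K)}\bigr)$. Together with
the scaled Sobolev inequality on $B_K$, this gives
\[
|J_hv|_{H^1(\tilde K)}\le C\sum_{j=0}^2h_K^{j-1}|v|_{H^j(B_K)} .
\]
We apply this to $v-p$, where $p$ is the averaged Taylor polynomial of $v$ of
degree $s-1$ on $B_K$. The Bramble--Hilbert lemma \cite[Chapter 4]{BS} gives
\[
|v-J_hv|_{H^1(\tilde K)}\le Ch_K^{s-1}|v|_{H^s(B_K)} .
\]
The elements $K$ contain disjoint balls of radii $\rho h_K$. Hence, for each
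$k\ge0$, the balls $B_K$ with $2^{-k-1}h<h_K\le2^{-k}h$ have bounded overlap.
Summing first within each class and then over $k$, we obtain
\begin{equation}\label{approx}
|v-J_hv|_{H^1(\Omega)}\le Ch^{s-1}\|v\|_{H^s(\Omega)},\qquad s=2,3 .
\end{equation}
Since $Lu=f$, the function $J_hu$ belongs to $G_hf+V_h$. By \eqref{galerkin},
$u_h$ is the best approximation to $u$ from this affine space in the energy
norm. The first estimate follows from \eqref{approx} and the Poincar\'e
inequality.

For the second, let $e=u-u_h$, and let $z\in H^2(\Omega)\cap H_0^1(\Omega)$
solve $Lz=e$. As in \eqref{stab},
\[
|G_he|_{H^1(\tilde K)}\le Ch_K^{5/2}\max_{F\subset K}|e_F|
\le Ch_K\max_{F\subset K}\|e\|_{L^2(\omega_F)},
\]
so that $|G_he|_{H^1(\Omega)}\le Ch\|e\|_{L^2(\Omega)}$. Now
$I_hz=J_hz-G_he$ belongs to $V_h$. By \eqref{approx} with $s=2$ and the
regularity assumption, $|z-I_hz|_{H^1(\Omega)}\le Ch\|e\|_{L^2(\Omega)}$.
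Therefore
\[
\|e\|_{L^2(\Omega)}^2=a(e,z-I_hz)\le Ch\,|e|_{H^1(\Omega)}\|e\|_{L^2(\Omega)},
\]
which completes the proof.
\end{proof}

\section{Lower bounds}

We now take $L=-\Delta$ and ask what can be achieved with other interfaces and
in higher degree. Let $\Gamma$ be the union of the four edges of a warped
quadrilateral. By an \emph{interface} we mean any set $S\supset\Gamma$ which is
a finite union of pieces, each the image of a closed square under a $C^1$
embedding. This includes the patches $S_\kappa$ and the surfaces made of two or
four triangles. Let $\Har_r$ be the space of harmonic polynomials of degree at
most $r$, which has dimension $(r+1)^2$.

\begin{thm}[Traces of harmonic polynomials]\label{dim}
For every interface $S$ and every $r\ge1$,
\[
\dim\Har_r|_S\ \ge\ 4r+\binom{r-1}2 .
\]
For $r=2$, equality holds if and only if $S$ lies on a quadric
\begin{equation}\label{hq}
\alpha\mu_1\mu_3+\beta\mu_2\mu_4=0,\qquad\text{where}\quad
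\alpha\,\nu_1\cdot\nu_3+\beta\,\nu_2\cdot\nu_4=0,\quad(\alpha,\beta)\ne0 .
\end{equation}
\end{thm}

\begin{proof}
Let $W$ be the space of polynomials in $\Har_r$ which vanish on $S$. The
inequality is equivalent to $\dim W\le r(r-1)/2$, so we may assume that $W\ne0$.
Let $g$ be the greatest common divisor of the elements of $W$. Their quotients
by $g$ have no common factor, so their common zeros form an algebraic set of
dimension at most one. Such a set contains no open piece of a surface, and hence
$g$ vanishes on $S$.

Fix one piece of $S$. We claim that it has an interior point $y$ such that $g$
is not a homogeneous polynomial in $x-y$. Otherwise $g(x)=g_0(x-y)$ for all such
$y$, where $g_0$ is the leading form of $g$. Then $g_0$ is invariant under
translation in two independent directions, and so $g$ is a constant multiple of
a power of an affine function. But then $S$ lies in a plane, which is impossible
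because $\Gamma$ is warped.

Expand a nonzero $p\in W$ in homogeneous polynomials in $x-y$, and let $p_k$ be
the nonzero term of lowest degree. Then $k\ge1$. Also $k<r$, since otherwise $p$
would be homogeneous in $x-y$, and so would its divisor $g$. The polynomial
$p_k$ is harmonic. It vanishes on the tangent plane to the piece at $y$, as we
see by restricting $p$ to curves in the piece through $y$. A harmonic polynomial
vanishing on a plane is determined by its normal derivative there, which for
$p_k$ is a form of degree $k-1$ in two variables. Thus $p_k$ lies in a fixed
space of dimension at most $k$. Filtering $W$ by the order of vanishing at $y$,
we conclude that
\[
\dim W\le\sum_{k=1}^{r-1}k=\frac{r(r-1)}2 .
\]

For $r=2$, equality means that $W\ne0$. A quadratic
$\tau^{-2}\sum_{i,j}p_{ij}\mu_i\mu_j$ vanishes on $\Gamma$ exactly when all the
$p_{ii}$ and $p_{i,i+1}$ are zero. It then has the form
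$\alpha\mu_1\mu_3+\beta\mu_2\mu_4$, and its Laplacian is
$2(\alpha\,\nu_1\cdot\nu_3+\beta\,\nu_2\cdot\nu_4)$.
\end{proof}

A trace space of smaller dimension costs a full order of accuracy on any mesh in
which the face is repeated. In the next statement the constants do not depend on
$h$ or on the space $U_h$.

\begin{cor}[Loss of accuracy]\label{loss}
Let $S$ be an interface contained in an open ball $B$, and let $h\le1$. Suppose
that $\Omega$ contains at least $c\,h^{-3}$ balls $B_j=y_j+hB$, with bounded
overlap. Let $U_h$ be any subspace of $H^1(\Omega)$ whose traces on each
$S_j=y_j+hS$ form a space of dimension less than $\dim\Har_r|_S$. Then, for some
member $u$ of a fixed basis of $\Har_r$ and some $c'>0$,
\[
\inf_{v\in U_h}\bigl(\|u-v\|_{L^2(\Omega)}+h|u-v|_{H^1(\Omega)}\bigr)\ge c'h^r .
\]
\end{cor}

\begin{proof}
Let $u_1,u_2,\dots$ be the basis, let $v_k\in U_h$ be arbitrary, and put
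$e_k=u_k-v_k$. Fix a complement of $W$ in $\Har_r$. For each $j$ it contains a
polynomial $\hat p_j$ with $\|\hat p_j\|_{L^2(S)}=1$ which is orthogonal in
$L^2(S)$ to all the functions $v(y_j+h\,\cdot\,)$, $v\in U_h$. The coefficients
of $\hat p_j$ are bounded, and so
\[
\hat p_j\bigl((x-y_j)/h\bigr)=\sum_k\gamma_{jk}u_k(x),\qquad
|\gamma_{jk}|\le Ch^{-r}.
\]
By the orthogonality and the scaled trace inequality,
\[
h^2\le\Bigl\|\sum_k\gamma_{jk}e_k\Bigr\|_{L^2(S_j)}^2
\le Ch^{-2r-1}\sum_k\bigl(\|e_k\|_{L^2(B_j)}^2+h^2|e_k|_{H^1(B_j)}^2\bigr).
\]
Summing over $j$ gives
$\sum_k\bigl(\|e_k\|_{L^2(\Omega)}^2+h^2|e_k|_{H^1(\Omega)}^2\bigr)\ge C^{-1}h^{2r}$,
and the result follows.
\end{proof}

The geometric hypothesis holds for periodic meshes. For instance, take the
vertices $h(i+\gamma j,\,j,\,k+\delta\epsilon_{ij})$, where $\epsilon_{ij}=1$ if
$i$ and $j$ are both odd and $\epsilon_{ij}=0$ otherwise, and omit the
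perturbation on the boundary. For small fixed $\delta\neq0$ these meshes are
admissible, and they contain on the order of $h^{-3}$ scaled translates of the
face \eqref{example}. We assume, as is natural, that translated faces receive
translated interfaces. The polynomials in the corollary satisfy $f=0$, so a
correction depending linearly on $f$, such as $G_hf$, is of no help.

In a conforming element with the serendipity degrees of freedom of degree
$r\ge2$, the trace on a face is determined by $4r+\binom{r-2}2$ numbers. For
$r\ge3$ this is less than the bound of Theorem~\ref{dim}. Therefore, however the
interfaces and the shape functions are chosen, such an element cannot have the
optimal orders $h^{r+1}$ in $L^2$ and $h^r$ in $H^1$ on these meshes. For $r=2$
it can have them only if the interface lies on the quadric \eqref{hq}, which is
the one used above. In particular the bilinear face must be given up whenever
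$\nu_1\cdot\nu_3\ne\nu_2\cdot\nu_4$. Finally, suppose that $\nu_1\cdot\nu_3$ and
$\nu_2\cdot\nu_4$ have opposite signs. Then $\alpha\beta>0$ in \eqref{hq}, and
the quadric meets the tetrahedron $T$ only in $\Gamma$. So the sign condition in
Definition~\ref{adm} cannot be dropped for interfaces which stay within the
convex hull of the face.

\end{document}
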